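# A critical density for the orthogonality catastrophe of a mobile impurity in a Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the quasiparticle residue $Z$ of an attractive impurity of finite mass vanishes in an ideal gas of $N$ bosons, working with the exact many-body ground state. At the coupling where an infinitely heavy impurity would start to bind a boson, we prove that there is a transition driven by the density. Below an explicit critical density $n_c$, recoil keeps the polaron energy finite and $-\ln Z$ is of order $N^{1/3}$. Above $n_c$, the energy diverges and $-\ln Z$ is of order $N$. For weaker attraction the stretched exponential holds at all densities, while for stronger attraction $-\ln Z=N\ln N+O(N)$. We also obtain the exact coefficient of the stretched exponential. It exceeds the prediction of the coherent-state ansatz by a factor of at least four for equal masses.

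---

An impurity in a Bose-Einstein condensate (BEC) gathers a cloud of bosons and becomes a polaron. When the bosons do not repel each other, nothing screens this cloud, and the dressed and bare states become orthogonal as the system grows. Guenther, Schmidt, Bruun, Gurarie and Massignan [1] showed that the residue of a static impurity then decays as $\exp(-cN^{1/3})$. For a mobile impurity they predicted a bosonic orthogonality catastrophe (OC) from a coherent-state ansatz, in which recoil enters only through the reduced mass $m_r$.

Other variational calculations also find a vanishing residue [2,3]; see the review [4]. Using Gaussian states, Christianen, Cirac and Schmidt [5] found that recoil does more than change a mass. Large clusters bind before the two-body resonance is reached, and the polaron then survives only as a metastable state, up to a density-dependent instability. Rigorous work has treated impurities in repulsive gases in mean-field and Gross-Pitaevskii scaling limits [6,7].

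In this letter we find the decay law of the exact residue for every finite mass ratio and every strength of a short-range attraction. The main result is a critical density, proportional to the inverse impurity mass, which separates a stretched-exponential OC from an exponential one. We also compute the coefficient of the stretched exponential, and show that the reduced-mass ansatz misses it even at weak coupling. Complete proofs are in the Supplemental Material (SM).

*A mobile impurity in an ideal BEC.—* Set $\hbar=2m_B=1$ and $\gamma=m_B/m_I\in(0,\infty)$. In a periodic cube of volume $V=L^3$, the Hamiltonian is
$$
H_N=-\gamma\Delta_X+\sum_{j=1}^N\big[-\Delta_j-\lambda W(x_j-X)\big],\qquad \lambda>0. \tag{1}
$$
Here $W\ge0$ is smooth, radial and compactly supported. We normalize it so that $\lambda=1$ is the binding threshold of a *static* impurity. There is then a function $u>0$ on $\mathbb R^3$ with $(-\Delta-W)u=0$ and $u=1/r$ outside the potential. In particular $\int Wu=4\pi$.

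Let $a$ be the two-body scattering length, and $a_\infty$ the scattering length of a static impurity with the same potential. The length $a_\infty$ diverges at $\lambda=1$, whereas $a$ is finite and negative for all $\lambda<1+\gamma$.

The ground state $\Psi$ is unique and positive, with energy $E_N$. The residue is $Z=|\langle\Omega|\Psi\rangle|^2$, where $\Omega$ is the normalized constant function. All limits are taken with $N/V\to n>0$.

*Recoil and the critical density.—* A heuristic argument shows what to expect at $\lambda=1$. A condensate wave function $\sqrt n+Au$ gains the energy $8\pi\sqrt n\,A$, and at resonance there is no cost of order $A^2$. The cloud, however, traps the impurity in a harmonic potential $A^2D|X|^2$, where
$$
D=\int u\,\partial_1W\,\partial_1u\;d^3x=-\frac16\int u^2\,\Delta W\,d^3x>0 .
$$
The zero-point energy in this trap is $3\sqrt{\gamma D}\,A$. Gain and cost are both linear in $A$, and they balance at
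$$
\boxed{\,n_c=\frac{9D}{64\pi^2}\,\frac{m_B}{m_I}\,}. \tag{2}
$$
When $W$ approaches a square well of radius $r_0$, this gives $n_cr_0^3\to(3\pi/64)\,m_B/m_I$.

*Results.—* Let $\zeta=\sum_{\nu\in\mathbb Z^3\setminus0}|\nu|^{-4}\approx16.53$.

**Theorem.**

**(a)** Let $\lambda<1$, or let $\lambda=1$ and $n<n_c$. Then $E_N$ converges to a finite concave function $e(n)$. Its one-sided derivatives $a_\pm=e'(n\pm0)/4\pi$ satisfy $|a_\pm|\ge(1+\gamma)|a|>0$, and
$$
\frac{\zeta}{\pi^2}na_-^2\le\liminf\frac{-\ln Z}{L}\le\limsup\frac{-\ln Z}{L}\le\frac{\zeta}{\pi^2}na_+^2 . \tag{3}
$$

**(b)** Let $\lambda=1$ and $n>n_c$. There are constants $c,C>0$ such that, for large $N$,
$$
cN^{1/3}\le -E_N\le CN^{1/3},\qquad cN\le-\ln Z\le CN .
$$

**(c)** As $\lambda\uparrow1$ at fixed $n$,
$$
\frac{e(n)}{4\pi a_\infty}\to\big(\sqrt n-\sqrt{n_c}\big)_+^2,\qquad \frac{a_\pm}{a_\infty}\to\Big(1-\sqrt{n_c/n}\Big)_+ .
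$$

**(d)** If $\lambda>1$, then $-\ln Z=N\ln N+O(N)$.

By concavity, $a_+=a_-\equiv a_*$ except at countably many densities at most. Restoring units and writing $k_n=(6\pi^2n)^{1/3}$, Eq. (3) becomes
$$
\ln Z\sim-\alpha N^{1/3}(k_na_*)^2,\qquad a_*=\frac{m_B}{2\pi\hbar^2}\frac{de}{dn},\qquad \alpha=\frac{\zeta}{\pi^2(6\pi^2)^{2/3}}\approx0.110 . \tag{4}
$$
Thus the equation of state of the polaron fixes its orthogonality exponent exactly. The number $\alpha$ is geometric, and differs from its value in the sphere used in Ref. [1].

Part (c) shows that $n_c$ can be seen without tuning exactly to threshold. For $n>n_c$ and large $|a_\infty|$, the factor $na_\infty^2$ of the static law is replaced by $(\sqrt n-\sqrt{n_c})^2a_\infty^2$.

*Comparison with the coherent-state ansatz.—* For an ideal gas, the equation of Ref. [1] is the one-body Schrödinger equation with mass $m_r$. In our geometry it gives Eq. (4) with $a_*$ replaced by $a$, at all densities and for all $\lambda<1+\gamma$. The theorem changes this in three ways.

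1. In the regime of part (a), the true exponent is larger by at least $(1+\gamma)^2=(m_B/m_r)^2$. For $\lambda<1$ we also show that $|a_\pm|\le|a_\infty|$. Since $(1+\gamma)a$ and $a_\infty$ have the same Born approximation, the factor tends to exactly $(m_B/m_r)^2$ as $\lambda\to0$.
2. At $\lambda=1$ the stretched exponential ends at $n_c$, although $a$ is finite there.
3. For $1<\lambda<1+\gamma$ the decay is faster than exponential. This is the cluster regime of Ref. [5].

The bare mass appears in Eq. (4) because the longest-wavelength part of the cloud gains an energy of order $1/L$. Confining the impurity to a region of size $L^{3/4}$ costs only $L^{-3/2}$. On the scale of the box, the impurity therefore acts as a static source.

*Discussion and outlook.—* At the static resonance, the zero-point motion of the impurity stabilizes an ideal BEC precisely up to the density (2). Across this density, $-\ln Z$ changes from order $N^{1/3}$ to order $N$. The transition concerns the true ground state, which distinguishes it from the instability of the metastable branch in Ref. [5].

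We have not determined the decay law at $\lambda=1$, $n=n_c$, or the limit of $(\ln Z)/N$ in part (b). The analysis at $\lambda=1$ uses the sign of a finite-size constant of the periodic cube, and other boundary conditions may behave differently. It would also be interesting to see how weak boson repulsion rounds the transition.

---

# Supplemental Material

## S1. Excitation representation

Constants $c,C>0$ do not depend on $N$ or $L$, and $L$ is always large. Except in Sec. S7, $\lambda$ is fixed and we write $W$ for $\lambda W$. We use the following notation.

- $z=\sqrt{N/V}$. We set $z_c=\sqrt{n_c}$ for $\lambda=1$, and $z_c=\infty$ for $\lambda<1$.
- $f_X(x)=f(x-X)$ and $\bar W=\int W$. The open ball $\mathcal B$ contains the support of $W$.
- $b(f)=\int\bar f(x)b_x\,dx$ annihilates a boson, and $d\Gamma$ denotes second quantization.
- $Q$ projects onto the complement of the constant orbital, and $N_+=d\Gamma(Q)$.

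Removing the condensed particles [8] identifies the Hilbert space with the subspace $N_+\le N$ of $L^2(dX)\otimes\mathcal F_+$, where $\mathcal F_+$ is the Fock space of mean-zero functions. With $\hat z=\sqrt{(N-N_+)/V}$,
$$
H_N=K-\hat zB-B^\dagger\hat z-\hat z^2\bar W, \tag{S1}
$$
where
$$
K=-\gamma\Delta_X+T,\qquad T=d\Gamma\big(Q(-\Delta-W_X)Q\big),\qquad B=b(QW_X).
$$
On all of $L^2(dX)\otimes\mathcal F_+$ we also define, for complex $w$,
$$
H(w)=K-\bar wB-wB^\dagger-|w|^2\bar W .
$$
Conjugation by $e^{i\theta N_+}$ shows that its lowest energy $\mathcal E_L(|w|)$ depends only on $|w|$. The function $-\mathcal E_L$ is convex and nondecreasing.

*Phase alignment.* Let $\Phi_j$ be the component of $\Phi$ with $N_+=j$. Multiply these components by phases so that every $\langle\Phi_j,B\Phi_{j+1}\rangle$ is nonnegative, and call the result $\tilde\Phi$. Since $\hat z\le z$,
$$
\langle H_N\rangle_\Phi\ge\langle H(z)\rangle_{\tilde\Phi}. \tag{S2}
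$$
The expectations of $K$ and $N_+$, and the distribution of $X$, are unchanged. The same argument works with $B-b(v)$ in place of $B$, for any mean-zero $v$.

## S2. The recoil bound

In this section $\lambda\le1$. For $\lambda=1$, put $g_i=u\,\partial_iW$.

**Lemma 1.** At every fixed $X$:

(i) $N_+\le CL^2T$ and $d\Gamma(-\Delta)\le C(T+B^\dagger B)$.

(ii) If $f$ is supported in $\mathcal B$, and $\int fu=0$ when $\lambda=1$, then $b^\dagger(Qf_X)b(Qf_X)\le C\|f\|^2T$.

(iii) For $\lambda=1$, $\sum_ib^\dagger(g_{i,X})b(g_{i,X})\le(D+o(1))T$.

(iv) For $\lambda=1$ and each fixed $R\ge1$, $B^\dagger B\le C(RN_+/L+LT/R)$, with $C$ independent of $R$.

*Proof.* These are second-quantized one-body inequalities. Put $X=0$ and $h=Q(-\Delta-W)Q$. On bounded sets, the mean-zero periodic Green's function is [9]
$$
G_L(x)=\frac1{4\pi|x|}-\frac{c_M}{4\pi L}+O(L^{-3}),\qquad c_M=2.837\ldots>0 .
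$$
Hence $\mathcal K_L=\sqrt WG_L\sqrt W$ converges in norm to its counterpart on $\mathbb R^3$, whose largest eigenvalue $\lambda$ is simple. For $\lambda<1$ this gives $h\ge c(-\Delta)$, and (i) and (ii) follow from the Poincaré and Sobolev inequalities.

Let $\lambda=1$ and $I=\int Wu^2$. By first-order perturbation theory, the largest eigenvalue of $\mathcal K_L$ is
$$
\lambda_L=1-4\pi c_M/(IL)+O(L^{-2}),
$$
and the rest of its spectrum lies below $1-c$. There is a mean-zero function $u_L=\lambda_L^{-1}G_L(Wu_L)$ with $u_L=u+O(1/L)$ uniformly on $\mathcal B$. Its Fourier series gives $\|u_L\|^2\le CL$.

Write a mean-zero function as $\varphi=Au_L+\varphi'$, with $\nabla\varphi'\perp\nabla u_L$. Then
$$
\langle\varphi,h\varphi\rangle\ge c|A|^2/L+c\|\nabla\varphi'\|^2 . \tag{S3}
$$
This gives $\|\varphi\|^2\le CL^2\langle\varphi,h\varphi\rangle$. For $f$ supported in $\mathcal B$, Sobolev's inequality gives $|\langle f,\varphi'\rangle|\le C\|f\|\|\nabla\varphi'\|$. Since $\langle W,u_L\rangle\to4\pi$, we get $|A|\le C(|\langle W,\varphi\rangle|+\|\nabla\varphi'\|)$, which completes (i). If $\int fu=0$, then $|\langle f,u_L\rangle|\le C\|f\|/L$, and (ii) follows.

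The $g_i$ lie in different sectors of the coordinate reflections. In these sectors $\mathcal K_L\le1-c$, and
$$
h^{-1}=G_L+G_L\sqrt W(1-\mathcal K_L)^{-1}\sqrt WG_L .
$$
So $\langle g_i,h^{-1}g_i\rangle$ converges to its value on $\mathbb R^3$, which is positive. Since $(-\Delta-W)\partial_iu=g_i$, this value is $\langle g_i,\partial_iu\rangle=D$. The Cauchy-Schwarz inequality gives (iii).

Finally, let $\Pi$ project onto the momenta $2\pi\nu/L$ with $R\le|\nu|\le2R$. Then $\|\Pi u_L\|^2\ge cL/R$ and $\|\Pi\varphi'\|\le C(L/R)\|\nabla\varphi'\|$. Hence
$$
|A|^2\le C(R/L)\|\varphi\|^2+C(L/R)\|\nabla\varphi'\|^2,
$$
which with (S3) gives (iv). ∎

Write $\|\Phi\|_K^2=\langle\Phi,(K+1)\Phi\rangle$.

**Lemma 2.** (i) Locally uniformly in $0\le w<z_c$, $H(w)\ge cK-C$.

(ii) For any $C^1$ function $r$, $|\langle\Phi',b(QW_Xr)\Phi\rangle|\le C\|r\|_{C^1}\|\Phi'\|_K\|\Phi\|_K$.

*Proof.* For $\lambda<1$ both statements follow from Lemma 1(ii). For $\lambda=1$ we use a commutator with the impurity momentum, in the spirit of Ref. [10]. Define
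$$
q_i=b(g_{i,X})+b^\dagger(g_{i,X}),\qquad g_0=-\frac1{3D}\sum_i\partial_ig_i .
$$
The function $g_0$ has mean zero, and $\int g_0u=1$. Expanding $\sum_i\|(\sqrt\gamma\,\partial_{X_i}+\beta q_i)\Phi\|^2\ge0$ gives
$$
-\gamma\Delta_X+\beta^2\sum_iq_i^2\ge3D\beta\sqrt\gamma\,\big[b(g_{0,X})+b^\dagger(g_{0,X})\big].
$$
Now use $q_i^2\le4b^\dagger(g_{i,X})b(g_{i,X})+2\|g_i\|^2$ and Lemma 1(iii), with $\beta=1/(2\sqrt D)$. Since $3\sqrt{\gamma D}/2=4\pi z_c$,
$$
4\pi z_c\big[b(g_{0,X})+b^\dagger(g_{0,X})\big]\le(1+o(1))K+C . \tag{S4}
$$
Next, $B=4\pi b(g_{0,X})+b(Qf_X)$, where $f=W-4\pi g_0$ obeys $\int fu=0$. By Lemma 1(ii), $\pm[b(Qf_X)+\mathrm{h.c.}]\le\epsilon K+C_\epsilon$ for every $\epsilon>0$. This proves (i).

Inequality (S4) also holds with any phase multiplying $b$. By polarization, $b(g_{0,X})$ is bounded as a form in $\|\cdot\|_K$. Write $W_Xr=\kappa(X)g_{0,X}+f^{(X)}$, with $\kappa(X)=\int u_XW_Xr$. Multiplication by $\kappa$ has norm at most $C\|r\|_{C^1}$ in $\|\cdot\|_K$, and Lemma 1(ii) applies to $f^{(X)}$. This proves (ii). ∎

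By (S2), whenever $\sqrt n<z_c$,
$$
H_N\ge cK-C,\qquad E_N\ge\mathcal E_L(z). \tag{S5}
$$

## S3. Infrared bound and thermodynamic limit

In this section $\sqrt n<z_c$. By Lemma 1(i), the linear terms of $H(z)$ are infinitesimally $K$-bounded at fixed $L$. The operators below therefore have compact resolvent.

**Lemma 3.** Let $\Psi$ be a ground state of $H_N$, or of $H(z)-\eta N_+$ with $0\le\eta\le CL^{-3}$. Then, for $k\ne0$,
$$
\|b_k\Psi\|\le CV^{-1/2}(1+k^{-2}),\qquad\langle d\Gamma(-\Delta)\rangle\le C,\qquad\langle N_+\rangle\le CL .
$$

*Proof.* Adding a boson in the constant orbital shows that $E_N\le E_{N-1}\le0$. Thus $H'=H_{N-1}-E_N\ge0$. By (S5), $K+1\le C(H'+1)$ and $\|\Psi\|_K\le C$. Commuting $b_k$ through the Hamiltonian gives the pull-through identity [11]
$$
(H'+k^2)\,b_k\Psi=V^{-1/2}\,b(W_Xe^{ik\cdot x})\Psi . \tag{S6}
$$
The constant-orbital part of $b(W_Xe^{ik\cdot x})$ is bounded. For the rest, use Lemma 2(ii) and
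$$
\|(H'+k^2)^{-1}(K+1)^{1/2}\|\le C(k^{-2}+|k|^{-1}).
$$
This proves the first bound. For $H(z)-\eta N_+$ the argument is the same, with $k^2-\eta\ge k^2/2$ in place of $k^2$.

Since $W$ is smooth, $\|B\Psi\|\le V^{-1/2}\sum_k|\hat W(k)|\,\|b_k\Psi\|\le C$. Lemma 1(i) then gives the second bound. For the third, use the first bound for $|k|\le1$ and the second for $|k|>1$. ∎

It follows that, for these $\eta$,
$$
H(z)-\eta N_+\ge\mathcal E_L(z)-C\eta L . \tag{S7}
$$

*Cutoff in $N_+$.* Let $\chi^2+\tilde\chi^2=1$ be smooth functions of $N_+/M$, with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Only the terms linear in $B$ change $N_+$. By Lemma 2(ii), for $H=H_N$ or $H=H(z)$,
$$
\pm(H-\chi H\chi-\tilde\chi H\tilde\chi)\le CM^{-2}(K+1),\qquad \pm\chi\big(H_N-H(z)\big)\chi\le C\frac MV(K+1). \tag{S8}
$$
Apply the cutoff with $M=L^{3/2}$ to the ground state of $H(z)$, and use the result as a trial state for $H_N$. With (S5),
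$$
0\le E_N-\mathcal E_L(z)\le CL^{-3/2}. \tag{S9}
$$

*The limit.* Let $\mathcal E(w)$ be the infimum of the form $H(w)$ on $\mathbb R^3$, with $Q$ omitted. Compactly supported mean-zero functions are dense in $H^1(\mathbb R^3)$. Trial states built from them give $\limsup\mathcal E_L(w)\le\mathcal E(w)$.

For the converse, localize $X$ to balls of radius $\rho$, at a cost $C/\rho^2$. For the ball centred at the origin, choose a compactly supported cutoff $0\le\vartheta\le1$ that equals $1$ within the reach of $W_X$ and obeys $|\nabla\vartheta|\le\epsilon/|x|$. Apply the isometry $f\mapsto\vartheta f\oplus\sqrt{1-\vartheta^2}f$ to each boson and trace out the second factor [12].

The interaction terms are unchanged. Hardy's inequality for mean-zero functions on the torus gives $\|\nabla(\vartheta f)\|^2\le(1+C\epsilon)\|\nabla f\|^2$. Hence, for large $L$,
$$
H(w)\ge\mathcal E(w)-C\rho^{-2}-C\epsilon\,d\Gamma(-\Delta).
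$$
Lemma 3 now gives $\mathcal E_L\to\mathcal E$ on $(0,z_c)$. The convergence is locally uniform by convexity. By (S9), $E_N\to e(n)=\mathcal E(\sqrt n)$. We set
$$
\sigma_\pm=-\tfrac12\mathcal E'(\sqrt n\pm0)=4\pi\sqrt n\,|a_\pm| .
$$

## S4. Lower bound on the residue

*An exact inequality.* Let $f_0=1-\langle N_+\rangle/N$ be the condensate fraction. For every $\lambda$, $N$ and $L$,
$$
Z\ge f_0^{\,N}. \tag{S10}
$$
The proof is a fixed-$N$ analogue of the mixed Poisson law for the Nelson model [13].

By the Feynman-Kac formula, $e^{-tH_N}\Omega$ is an average, over impurity paths $\omega$, of products $\prod_j\phi_\omega(x_j)$ with $\phi_\omega>0$. Let $P=1-Q$. In the normalized state $e^{-tH_N}\Omega$, the probability that $l$ given bosons all occupy the constant orbital is $\mathbb E[p^l]$. Here
$$
p=\frac{\langle\phi_\omega,P\phi_{\omega'}\rangle}{\langle\phi_\omega,\phi_{\omega'}\rangle}>0,
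$$
and $\mathbb E$ averages over pairs of paths with a common starting point, with weight proportional to $\langle\phi_\omega,\phi_{\omega'}\rangle^N$. Jensen's inequality gives $\mathbb E[p^N]\ge(\mathbb Ep)^N$. Let $t\to\infty$. By translation invariance $P^{\otimes N}\Psi$ is constant in $X$, so its squared norm is $Z$. This proves (S10).

*Concavity.* The same formula writes $\langle\Omega,e^{-tH_N}\Omega\rangle$ as the $N$th moment of a positive random variable. By Hölder's inequality, $E_N$ is concave in $N$, and so $e$ is concave. Moreover,
$$
E_N-E_{N-1}\le E_1=\frac{4\pi(1+\gamma)a}{V}(1+o(1)),
$$
where the last step is the two-body finite-volume formula [9]. Hence $|a_\pm|\ge(1+\gamma)|a|$.

For $\lambda<1$, dropping the impurity kinetic energy gives $e(n)\ge4\pi a_\infty n$ for all $n$. Concavity then implies $|a_\pm|\le|a_\infty|$.

*The sharp depletion.* Assume $\sqrt n<z_c$. We show that for each fixed $\nu\neq0$, with $k=2\pi\nu/L$,
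$$
\limsup\|b_k\Psi\|^2/L\le\sigma_+^2/(2\pi|\nu|)^4 . \tag{S11}
$$
Put $J=B+z\bar W$. The inequality $H(z+t)\ge\mathcal E_L(|z+t|)$ gives
$$
\bar tJ+tJ^\dagger\le H(z)-\mathcal E_L(|z+t|).
$$
Taking $t=\pm\delta$ and $t=\pm i\delta$, we obtain
$$
\pm\mathrm{Re}\,J\le\sigma_++\epsilon+\frac{H(z)-\mathcal E_L(z)}{2\delta},\qquad \pm\mathrm{Im}\,J\le\epsilon+\frac{H(z)-\mathcal E_L(z)}{2\delta},
$$
where $\epsilon\to0$ as first $L\to\infty$ and then $\delta\to0$. If $\pm O\le O'$, then $|\langle\Phi',O\Phi\rangle|^2\le\langle O'\rangle_{\Phi'}\langle O'\rangle_\Phi$. Thus any unit vectors with $\langle H(z)\rangle=\mathcal E_L(z)+o(1)$ satisfy
$$
|\langle\Phi',J\Phi\rangle|\le\sigma_++o(1). \tag{S12}
$$

To prove (S11), we may assume $\|b_k\Psi\|^2\ge cL$ along a subsequence. Take the scalar product of (S6) with $\Phi'=b_k\Psi/\|b_k\Psi\|$. By Lemma 2(ii), the right side is at most $CV^{-1/2}(1+\langle H'\rangle_{\Phi'})^{1/2}$. Hence $\langle H'\rangle_{\Phi'}=O(L^{-2})$.

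The pointwise modulus $|\Phi'|$ has no larger energy. Since $\Psi$ and $W$ are nonnegative, the same scalar product gives
$$
k^2\|b_k\Psi\|\le V^{-1/2}\big\langle|\Phi'|,b(W_X)\Psi\big\rangle . \tag{S13}
$$
Both $\Phi=|\Phi'|$ and $\Phi=\Psi$ are within $O(L^{-2})$ of the ground energy of their particle-number sector. Both have $\langle N_+\rangle\le CL^2$, by (S5) and Lemma 1(i).

Use (S8) with $M=L^{5/2}$. Then $\|\tilde\chi\Phi\|\to0$, and the excitation energy carried by $\tilde\chi\Phi$ tends to zero. By (S5), $\|\tilde\chi\Phi\|_K\to0$. We may therefore replace both vectors by $\chi\Phi$, with an error $o(1)$.

On these vectors $b(W_X)=J+o(1)$, and $\langle H(z)\rangle=\mathcal E_L(z)+o(1)$ by (S8) and (S9). Now (S12) and (S13) give (S11).

Lemma 3 gives $\|b_k\Psi\|^2\le CL|\nu|^{-4}$ for $|k|\le1$, and the modes with $|k|>1$ contribute $O(1)$ in total. Dominated convergence yields
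$$
\limsup\langle N_+\rangle/L\le\zeta\sigma_+^2/(2\pi)^4=\zeta na_+^2/\pi^2 .
$$
With (S10), this proves the last inequality in Eq. (3).

## S5. Upper bound on the residue

Again $\sqrt n<z_c$. Fix $S=\{\nu\in\mathbb Z^3:0<|\nu|\le R\}$. For $\nu\in S$ and $k=2\pi\nu/L$, define
$$
p_\nu=2\pi|\nu|,\qquad m_\nu=\frac{\sigma_-}{p_\nu^2},\qquad\rho_k=\sum_je^{-ik\cdot x_j},\qquad Y_\nu=\frac{\rho_k}{2zL^2},
$$
$$
d_\nu=(m_\nu-|Y_\nu|)_+,\qquad\mathcal U=\sum_Sp_\nu^2d_\nu^2 .
$$
We first show that a deficit in these density modes costs energy, and then turn this into an exponential estimate.

*Step 1: displacing the cloud.* Fix a point $y$. Let $f(x)=L^{-1}\sum_SF_\nu e^{ik\cdot x}$ be real, with $|F_\nu|\le2m_\nu$ and $t=f(y)\ge0$. Put $v=-\Delta f/z$. We claim that on states with $|X-y|\le L^{3/4}$, uniformly in $f$ and $y$,
$$
H_N+\sum_jv(x_j)+\|\nabla f\|^2\ge E_N+2\sigma_-t-o(1/L). \tag{S14}
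$$
We have $\sum_jv(x_j)=\hat zb(v)+b^\dagger(v)\hat z+d\Gamma(QvQ)$ and $\|v\|_\infty\le CL^{-3}$. By phase alignment, it suffices to bound from below
$$
H(z)+b(-\Delta f)+b^\dagger(-\Delta f)+\|\nabla f\|^2-CL^{-3}N_+ .
$$
Apply the unitary shift $b_x\to b_x-f(x)$. The boson kinetic energy and the three terms containing $f$ combine into $d\Gamma(-\Delta)$. The operator $N_+$ becomes at most $2N_++CL$. The interaction $-\int W_X(z+b_x^\dagger)(z+b_x)\,dx$ becomes that of $H(z-t)$, plus
$$
b(QW_Xr)+b^\dagger(QW_Xr)+\int W_X\big[2(z-t)r-r^2\big],\qquad r=f-t .
$$
Only the values of $r$ within $2L^{3/4}$ of $y$ matter. After a cutoff, we may therefore assume $\|r\|_{C^1}\le CL^{-5/4}$. By Lemma 2, the shifted operator is at least
$$
\mathcal E_L(z-t)+(1-CL^{-5/4})\big[H(z-t)-\mathcal E_L(z-t)\big]-CL^{-3}N_+-CL^{-5/4}.
$$
By (S7), this is at least $\mathcal E_L(z-t)-CL^{-5/4}$. Convexity gives $\mathcal E_L(z-t)\ge\mathcal E_L(z)+(2\sigma_--o(1))t$ for $0\le t\le C/L$. Together with (S9), this proves (S14).

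*Step 2: localization.* Use smooth quadratic partitions of unity in $X$, on the scale $L^{3/4}$, and in $Y=(Y_\nu)$, on the scale $L^{-1/2}$. Localizing the particle in this way is familiar from polaron theory [14]. Since $\sum_j|\nabla_jY_\nu|^2=O(L^{-3})$, the total localization error is $O(L^{-3/2})$.

In a cell containing the point $(y,Y^0)$, choose $F_\nu=m_\nu e^{-ik\cdot y}-Y^0_\nu$ if $|Y_\nu^0|<m_\nu$, and $F_\nu=0$ otherwise. Then $f$ is real, $f(y)\ge0$ and $|F_\nu|\ge(m_\nu-|Y^0_\nu|)_+$. On that cell,
$$
\begin{aligned}
L\Big[2\sigma_-f(y)-\sum_jv(x_j)-\|\nabla f\|^2\Big]
&=\sum_Sp_\nu^2\Big[2F_\nu\big(m_\nu e^{ik\cdot y}-\bar Y_\nu\big)-|F_\nu|^2\Big]\\
&\ge\mathcal U-CL^{-1/2}.
\end{aligned}
$$
Summing (S14) over the cells gives the operator inequality
$$
H_N-E_N\ge\big(\mathcal U-o(1)\big)/L . \tag{S15}
$$

*Step 3: an Agmon estimate* [15]. Fix $0<\theta<1$ and let $\mathcal G=\theta L\sum_Sd_\nu^2$. This weight does not depend on $X$. In the normalized state $\Phi\propto e^{\mathcal G}\Psi$,
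$$
\langle H_N-E_N\rangle_\Phi=\Big\langle\sum_j|\nabla_j\mathcal G|^2\Big\rangle_\Phi .
$$
With $\vartheta_\nu=-\arg Y_\nu$, we have $\nabla_j|Y_\nu|=-k\sin(k\cdot x_j-\vartheta_\nu)/(2zL^2)$. Expanding the products of sines gives
$$
\sum_j|\nabla_j\mathcal G|^2\le\frac{\theta^2\mathcal U}L+\frac CL\sum_q\frac{|\rho_q|}N ,
$$
where $q$ runs over a fixed finite number of nonzero momenta.

Splitting $\rho_q$ into its $PQ$, $QP$ and $QQ$ parts shows that $|\rho_q|^2\le CN(N_++1)$. By Lemma 1(i) and (S5),
$$
\frac{|\rho_q|}N\le L^{-1/2}+L^{1/2}\frac{|\rho_q|^2}{N^2}\le CL^{-1/2}(H_N-E_N+1).
$$
Comparison with (S15) gives $(1-\theta^2)\langle\mathcal U\rangle_\Phi\le o(1)$, so $\langle\mathcal G\rangle_\Phi=o(L)$. By Jensen's inequality,
$$
\|e^{\mathcal G}\Psi\|^{-2}=\langle e^{-2\mathcal G}\rangle_\Phi\ge e^{-o(L)} .
$$
Therefore
$$
Z\le\|e^{\mathcal G}\Psi\|^2\,\|e^{-\mathcal G}\Omega\|^2\le e^{o(L)}\|e^{-\mathcal G}\Omega\|^2 . \tag{S16}
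$$

*Step 4: the free state.* In $\Omega$ the positions are independent and uniform. Put $\beta_\nu=m_\nu/(1+\theta)$ and use $d_\nu^2\ge2\beta_\nu(m_\nu-|Y_\nu|)-\beta_\nu^2$.

Up to a factor $1+O(L^{-2})$, $|Y_\nu|$ is the maximum of $\mathrm{Re}(e^{i\vartheta_\nu}Y_\nu)$ over $\lceil L\rceil$ equally spaced phases. We take $\vartheta_{-\nu}=-\vartheta_\nu$. Summing over all choices of phases costs only a power of $L$. For fixed phases,
$$
4\theta L\sum_S\beta_\nu\,\mathrm{Re}(e^{i\vartheta_\nu}Y_\nu)=\sum_jg(x_j),
$$
where $g=O(1/L)$ has mean zero and variance $4\theta^2\sum_S\beta_\nu^2/(zL)^2$. The exponential of this sum thus has mean $\exp[2\theta^2L\sum_S\beta_\nu^2+O(1)]$. Hence
$$
\begin{aligned}
\ln\|e^{-\mathcal G}\Omega\|^2&\le L\sum_S\big[-4\theta\beta_\nu m_\nu+2\theta(1+\theta)\beta_\nu^2\big]+O(\ln L)\\
&=-\frac{2\theta L}{1+\theta}\sum_Sm_\nu^2+O(\ln L).
\end{aligned}
$$
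Insert this in (S16), and let $L\to\infty$, then $\theta\uparrow1$, then $R\to\infty$. Since $\sum_\nu m_\nu^2=\zeta na_-^2/\pi^2$, this completes part (a). ∎

## S6. Above the critical density

*A trial state.* Here $W$ is the threshold potential, and we allow a coupling $\lambda=1-\epsilon$ with $\epsilon\ge0$. Put all bosons in the orbital $\phi=1+Au_L$, where $1\ll A\le L$. Put the impurity in a radial, compactly supported wave packet with $\langle X_i^2\rangle=s^2$. By rescaling a truncated Gaussian, its kinetic energy can be made at most $3\gamma(1+\delta)/(4s^2)$, for any fixed $\delta>0$.

Averaging over $X$ replaces $W$ by $W+\frac12s^2\Delta W+O(s^4)$. The properties of $u_L$ in Sec. S2 give
$$
\|\phi\|^2=V\big[1+O(A^2/L^2)\big],\qquad\langle\phi,(-\Delta-W)\phi\rangle=-8\pi A+O(1+A^2/L).
$$
Choose $s^2=\sqrt{\gamma/D}/(2zA)$. Since $-\int u^2\Delta W=6D$, the smearing of $W$ costs $3z^2Ds^2A^2=4\pi zz_cA$ to leading order. The impurity kinetic energy is at most $(1+\delta)$ times this amount. With $z_c=\sqrt{n_c}$, we obtain
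$$
E_N\le A\Big[-8\pi z(z-z_c)+z^2\epsilon IA+C\delta+O\big(A/L+1/A+\epsilon\big)\Big]. \tag{S17}
$$

*Proof of part (b).* Take $\epsilon=0$ and $n>n_c$, with $\delta$ and $A/L$ small and fixed. Then (S17) gives $E_N\le-cL$.

Lemma 1(i) and (iv) give $B^\dagger B\le CLK$. So in the ground state,
$$
2|\langle\hat zB\rangle|\le C\big(f_0L\langle K\rangle\big)^{1/2}\le\langle K\rangle+Cf_0L .
$$
By (S1), $E_N\ge-Cf_0L$. This proves the lower bound on $E_N$ and shows that $f_0\ge c$. Then (S10) gives $-\ln Z\le CN$.

For the converse, let $\langle\cdot\rangle_\theta$ denote expectations in the normalized state $e^{-\theta N_+}\Psi$. This state is an eigenvector of $e^{-\theta N_+}H_Ne^{\theta N_+}$. Taking the real part of its expectation value gives
$$
E_N=\langle K\rangle_\theta-2\cosh\theta\;\mathrm{Re}\langle\hat zB\rangle_\theta-\bar W\langle\hat z^2\rangle_\theta . \tag{S18}
$$
Since $N_+\Omega=0$, we also have, for every $\theta_0\ge0$,
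$$
Z\le\|e^{-\theta_0N_+}\Psi\|^2=\exp\Big(-2\int_0^{\theta_0}\langle N_+\rangle_\theta\,d\theta\Big). \tag{S19}
$$

Let $0\le\theta\le1$. From (S18), $K\ge0$ and $E_N\le-cL$, we get $\langle B^\dagger B\rangle_\theta\ge cL^2$. From (S18) and $B^\dagger B\le CLK$, we get $\langle K\rangle_\theta\le CL$. Lemma 1(iv) then yields
$$
cL^2\le CR\langle N_+\rangle_\theta/L+CL^2/R .
$$
A large fixed $R$ gives $\langle N_+\rangle_\theta\ge cN$. By (S19) with $\theta_0=1$, $-\ln Z\ge cN$. ∎

## S7. Approaching the threshold

We now prove part (c). The operators $K$ and $B$ refer to the threshold potential $W$, and $\lambda=1-\epsilon$. The resolvent formula for the scattering length is dominated by the top eigenvalue of $\sqrt W(-\Delta)^{-1}\sqrt W$, which gives
$$
4\pi a_\infty=-\frac{16\pi^2}{\epsilon I}(1+o(1)).
$$

Let $B_u=b(Q(Wu)_X)$. By the Cauchy-Schwarz inequality, $d\Gamma(QW_XQ)\ge B_u^\dagger B_u/I$. Also $B=(4\pi/I)B_u+b(Qf_X)$, where $f=W-4\pi Wu/I$ obeys $\int fu=0$.

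Fix $0\le w<\min(\sqrt n,\sqrt{n_c})$. At coupling $\lambda$, the operator $H(z)$ is at least
$$
\big[K-w(B+B^\dagger)\big]+\frac\epsilon IB_u^\dagger B_u-(\lambda z-w)(B+B^\dagger)-C .
$$
By Lemma 2(i), the bracket is at least $cK-C$. By Lemma 1(ii), this absorbs the terms containing $b(Qf_X)$. Completing the square in $B_u$ gives
$$
e(n)\ge-\frac{16\pi^2}{\epsilon I}(\lambda\sqrt n-w)^2-C,
$$
with $C$ independent of $\epsilon$. Let $\epsilon\to0$, and then let $w$ increase to $\min(\sqrt n,\sqrt{n_c})$. This gives
$$
\limsup\frac{e(n)}{4\pi a_\infty}\le(\sqrt n-\sqrt{n_c})_+^2 .
$$

For $n\le n_c$, the matching bound is $e(n)\le0$. For $n>n_c$, it follows from (S17) with $A=4\pi(z-z_c)/(z\epsilon I)$, on letting $L\to\infty$, then $\epsilon\to0$, then $\delta\to0$.

The functions $e(n)/(4\pi a_\infty)$ are convex in $n$, and their limit is differentiable. Their one-sided derivatives therefore converge to the derivative of the limit. ∎

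## S8. Beyond the threshold

Let $\lambda>1$, again absorbed into $W$. The lowest eigenvalue $-\varepsilon_L$ of $-\Delta-W$ on the torus satisfies $c\le\varepsilon_L\le C$. Put all bosons in the corresponding orbital, and the impurity in a packet with $s^2=N^{-1/2}$. This gives $E_N\le-N\varepsilon_L+C\sqrt N$.

On the other hand, $K\ge-\varepsilon_LN_+$ and $B^\dagger B\le CN$. Equation (S18) therefore gives $\langle N_+\rangle_\theta\ge N-Ce^\theta\sqrt N$. Taking $\theta_0=\frac12\ln N$ in (S19), we obtain $-\ln Z\ge N\ln N-CN$.

For the converse, $E_N\le-cN$ implies that the mean number of bosons in $\mathcal B+X$ is at least $cN$, and that their total kinetic energy is at most $CN$. Apply the interpolation inequality
$$
\|\varphi\|_{L^2(\mathcal B)}^2\le\delta\|\nabla\varphi\|^2+C_\delta\|\varphi\|_{L^1(\mathcal B)}^2
$$
to $\Psi$ as a function of $x_1-X$. Since $\Psi>0$, integrating over the other coordinates gives $c\le C\delta+C_\delta Vf_0$. A small $\delta$ yields $f_0\ge c/V$. By (S10), $-\ln Z\le N\ln N+CN$, which proves part (d). ∎
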